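\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{center}
{\bf\large HAMILTON CYCLES IN VERTEX-TRANSITIVE GRAPHS\\
OF ORDER A PRODUCT OF THREE ODD PRIMES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The theorem of Du, Kutnar and Maru\v si\v c on vertex-transitive graphs of order a product of two primes is carried over to three odd primes $p\le q\le r$, up to finitely many graphs and one explicit family. It is shown that every sufficiently large connected vertex-transitive graph of order $pqr$ has a Hamilton cycle, except possibly when it arises from an action of $\PSL(2,r)$ with stabilizers of polylogarithmic order. This exception requires that $p<q<r$ and that $pq$ divides $r^2-1$. Among graphs with a solvable transitive group there are no exceptions at all. The proof combines the lifting of cycles with growth in finite simple groups and with the hamiltonicity of sublinear expanders.
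\end{abstract}

\begin{quotation}
\noindent{\em Keywords: vertex-transitive graph, Hamilton cycle, minimal transitive group, simple group, expander.}\\
Math. Subj. Class.: 05C25, 05C45.
\end{quotation}

\section{Introduction}

This paper is concerned with a question of Lov\'asz which has been open for more than fifty years.

\begin{problem}{\rm\cite{L70}}
Is there a Hamilton path in each finite connected vertex-transitive graph?
\end{problem}

Among connected vertex-transitive graphs with more than two vertices, just four are known to lack a Hamilton cycle, namely the graphs of Petersen and Coxeter and their truncations. Thomassen has conjectured that the number of such graphs is finite. In general, one knows that there is a cycle of linear length \cite{MZ}, and that large graphs of linear valency are hamiltonian \cite{CHM}.

Much of the work on the problem proceeds according to the factorization of the order. Du, Kutnar and Maru\v si\v c \cite{DKM} settled products of two primes, where the Petersen graph is the only exception. Prime powers were recently settled by Maghsoudi, Maru\v si\v c and Miraftab \cite{MMM}. For products of three primes, attention has centred on even orders. The orders $4p$, $2p^2$, $6p$ and $10p$ are done (see the references in \cite{Z}). For order $2pq$, primitive graphs are treated in \cite{DTY}, quasiprimitive graphs in \cite{YZ}, and a class of non-quasiprimitive graphs in \cite{Z}. For Cayley graphs more is known: they are hamiltonian for the orders $pqr$ \cite{KMMMS}, $p^2q$ \cite{MM} and $pqrs$ \cite{LMM}.

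Here we consider arbitrary vertex-transitive graphs whose order is a product of three odd primes.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $p\le q\le r$ be odd primes with $n=pqr>C$, and let $X$ be a connected vertex-transitive graph of order $n$. Then $X$ contains a Hamilton cycle, except possibly when $p<q<r$ and every minimal transitive subgroup of $\Aut X$ is isomorphic to $\PSL(2,r)$ and has vertex stabilizers of order at most $(\log n)^C$.
\end{theorem}

In the exceptional case $r^2-1=2hpq$, where $h\le(\log n)^C$ is the order of a stabilizer. Since $n$ is determined by $r$ and $h$, and $r^3-r=2hn$, we obtain the following.

\begin{corollary}
All but finitely many connected vertex-transitive graphs of the following odd orders are hamiltonian: $p^2q$, where $p$ and $q$ are any primes, and $pqr$, where $p<q<r$ are primes and $pq\nmid r^2-1$. Moreover, at most $x^{1/3+o(1)}$ products of three odd primes up to $x$ are orders of connected non-hamiltonian vertex-transitive graphs.
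\end{corollary}

In the solvable case no bound on the order is needed.

\begin{theorem}\label{solv}
A connected graph whose order is a product of three odd primes, and which admits a solvable vertex-transitive group of automorphisms, contains a Hamilton cycle.
\end{theorem}

One expects Theorem~\ref{main} to hold with no exceptions, and we do not prove this. Besides the graphs of bounded order, the generalized orbital graphs of $\PSL(2,r)$ with small stabilizers remain open. A typical such action is that of $\PSL(2,157)$ on the $13\cdot79\cdot157$ cosets of $A_4$.

We do not classify the graphs in question. As in \cite{Z}, the analysis follows the normal subgroups of a transitive group. If there is one with orbits of prime length, then \cite{DKM} supplies a Hamilton cycle in the quotient, and the task is to find one that lifts. If a large simple group is involved, we show that some edge orbit has large valency and components of small diameter. A theorem of Brada\v c and Janzer \cite{BJ} applies to these components, and we join them along a random matching. The results of \cite{KMMMS,MM} on Cayley graphs are used for solvable groups, and the classification of finite simple groups is used for the others.

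Section~\ref{pre} collects known results and two lifting lemmas, and Section~\ref{thick} deals with graphs of large valency. Section~\ref{strategy} divides the groups into four types, which are treated in Sections~\ref{secsolv}--\ref{mixed}. Theorem~\ref{main} is proved in Section~\ref{final}.

\section{Terminology, notation and known results}\label{pre}

\subsection{Basic definitions}

Graphs are finite, simple and undirected, and simple groups are finite and nonabelian. Prime factors are counted with multiplicity. The word \emph{large} means larger than a suitable absolute constant. A transitive group is \emph{minimal} if no proper subgroup is transitive. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.

Let $G\le\Aut X$ be transitive. We regard an orbit of $G$ on edges as a spanning subgraph of $X$. Its components are vertex- and edge-transitive, and their vertex sets form a system of blocks for $G$.

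A graph of order $m$ and average valency $\bar d$ is a \emph{$\gamma$-expander} if at least $\gamma\bar d|W|$ edges leave each set $W$ of at most $2m/3$ vertices. It is \emph{$\gamma$-far from bipartite} if every cut misses at least a proportion $\gamma$ of the edges.

\subsection{Theorems on Hamilton cycles}

\begin{proposition}\label{known}
A connected vertex-transitive graph of odd order $n\ge3$ is hamiltonian in each of the following cases:
\begin{enumerate}[(i)]\itemsep=0pt
\item $n$ is a product of two primes {\rm\cite{DKM}}, or the cube of a prime {\rm\cite{M85}};
\item some transitive group of automorphisms has a cyclic commutator subgroup of prime-power order, possibly trivial {\rm\cite{DGMW}};
\item it is a Cayley graph and $n=pqr$ {\rm\cite{KMMMS}} or $n=p^2q$ {\rm\cite{MM}}, with $p,q,r$ distinct primes.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{CQ}{\rm\cite{CQ}}
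A connected Cayley graph of valency at least $3$ on an abelian group of odd order is Hamilton-connected.
\end{proposition}

\begin{proposition}\label{LW}{\rm\cite{LW}}
In a connected circulant of odd order, every integer flow is a sum of oriented Hamilton cycles.
\end{proposition}

The next result is a special case of the robust form of the theorem of Brada\v c and Janzer.

\begin{proposition}\label{BJ}{\rm\cite[Section~6]{BJ}}
There is an absolute constant $K_0$ such that the following holds. Let $\Gamma$ be a graph of large order $m$ whose valencies lie between $d-\sqrt d$ and $d$. If $\Gamma$ is a $\gamma$-expander, is $\gamma$-far from bipartite, and $d\ge(\gamma^{-1}\log m)^{K_0}$, then $\Gamma$ is Hamilton-connected.
\end{proposition}

\subsection{Quotients and lifts}

Let $X$ be connected, let $G\le\Aut X$ be transitive, and let $K\trianglelefteq G$. The \emph{quotient} $X_K$ has the $K$-orbits as vertices, two of them being adjacent if $X$ has an edge between them. It is connected and vertex-transitive. The edges between two adjacent orbits form a regular bipartite graph, so they include a perfect matching. If this bipartite graph has valency at least $2$, the corresponding edge of $X_K$ is called \emph{multiple}.

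If $K$ is abelian and semiregular, we identify each orbit with $K$. A $K$-orbit of arcs then joins $(B,x)$ to $(B',x+t)$ for all $x\in K$, and $t$ is its \emph{voltage}. Voltages are added along walks. A Hamilton cycle of $X_K$ whose voltage generates $K$ lifts to a Hamilton cycle of $X$.

\begin{lemma}\label{ring}
Suppose that $X_K$ has a Hamilton cycle and that the $K$-orbits have length at least $3$. Then $X$ is hamiltonian if
\begin{enumerate}[(i)]\itemsep=0pt
\item two consecutive orbits on the cycle are completely joined, or
\item each orbit induces a Hamilton-connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), perfect matchings between the other consecutive orbits form disjoint paths covering $X$. The complete bipartite graph links these paths into one cycle. In (ii), fix perfect matchings between consecutive orbits and choose pairwise disjoint edges, one from each matching. This can be done greedily, as at most two edges are forbidden at each step. Link the chosen edges by Hamilton paths of the orbits.
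\end{proof}

Parts (i) and (ii) of the next lemma are standard, see \cite{MP,Z}.

\begin{lemma}\label{lift}
Let the order of $X$ be a product of three odd primes, and let $K$ be a normal $\ell$-subgroup of $G$ with orbits of prime length $\ell$. Then $X$ is hamiltonian if
\begin{enumerate}[(i)]\itemsep=0pt
\item $|K|>\ell$, or
\item $|K|=\ell$ and some Hamilton cycle of $X_K$ has a multiple edge or nonzero voltage, or
\item some $K$-orbit contains an edge, or
\item $X_K$ is a circulant.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{known}(i), $X_K$ has a Hamilton cycle $Z$.

(i) The kernels of $K$ on its orbits have index $\ell$ and trivial intersection. So two consecutive orbits on $Z$ have different kernels. The kernel on either orbit is transitive on the other, and Lemma~\ref{ring}(i) applies.

From now on $K=\ZZ_\ell$. Part (ii) holds because a multiple edge offers two different voltages.

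(iii) By (ii) we may label the orbits so that every edge of $Z$ has voltage $0$. By Proposition~\ref{CQ} and Lemma~\ref{ring}(ii) we may assume that each orbit $B$ induces a cycle, with step $\pm t_B$. Let $\chi\colon G\to\FF_\ell^*$ describe the action of $G$ on $K$ by conjugation. Then $t_{gB}=\pm\chi(g)t_B$. Hence, for a fixed orbit $B_0$, the ratios $\pm t_B/t_{B_0}$ take each value in a subgroup of $\FF_\ell^*/\{\pm1\}$ equally often. The order $m$ of this subgroup divides the number of orbits, so it is odd. We can therefore choose the signs so that $t_B/t_{B_0}$ runs uniformly through the $m$-th roots of unity.

If $m>1$ then $\sum_Bt_B=0$. Following $Z$, and traversing each $B$ by a Hamilton path from the entry point $x$ to $x+t_B$, we get a Hamilton cycle. If $m=1$ then $X$ is spanned by a Cartesian product of two cycles, which is hamiltonian.

(iv) By Proposition~\ref{LW}, every edge of $X_K$ lies on a Hamilton cycle. By (ii) and (iii) we may thus assume that there are no multiple edges and no edges inside orbits. As $X$ is connected, some cycle of $X_K$ has nonzero voltage. By Proposition~\ref{LW}, so does some Hamilton cycle.
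\end{proof}

\subsection{Facts from group theory and number theory}

\begin{proposition}\label{prime}{\rm\cite{G83}}
A simple transitive group of prime degree $p$ is $2$-transitive. It is $A_p$, or $\PSL(e,Q)$ acting on points or hyperplanes with $p=(Q^e-1)/(Q-1)$, or $\PSL(2,11)$ or $M_{11}$ with $p=11$, or $M_{23}$ with $p=23$.
\end{proposition}

In the linear case $e$ is a prime not dividing $Q-1$. Note that $p$ is always the largest prime divisor of the group order, so a simple group has at most one prime degree. We also use that a simple group has at most two inequivalent $2$-transitive actions of any given degree \cite{C81}.

\begin{proposition}\label{pq}{\rm\cite{LS1}, see \cite[Table~1]{Z}.}
A large simple group which is primitive but not $2$-transitive of degree a product of two distinct primes is of the form $A_N$, $\PSL(2,s)$ or $\PSL(2,s^2)$ with $s$ prime, $\mathrm{PSp}(4,2^{2^t})$, or $\mathrm P\Omega^\pm(2N,2)$. In particular, its Schur multiplier and its outer automorphism group are $2$-groups.
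\end{proposition}

\begin{proposition}\label{odd}{\rm\cite{K87,LS2}}
Let $M$ be a maximal subgroup of odd index in a simple classical group $T$ of large dimension over $\FF_Q$. If $Q$ is even, then $M$ is parabolic. If $Q$ is odd, then $M$ is a subfield subgroup, or the stabilizer of a direct sum decomposition, or the stabilizer of a subspace. This subspace is nondegenerate unless $T$ is linear.
\end{proposition}

\begin{proposition}\label{growth}{\rm\cite{BGT,PS}}
For each $R$ there is $\varepsilon>0$ such that every generating set $A$ of a simple group $T$ of Lie type of rank at most $R$ satisfies $A^3=T$ or $|A^3|\ge|A|^{1+\varepsilon}$.
\end{proposition}

\begin{proposition}\label{waring}{\rm\cite{Ko}}
If $p$ is a large prime and $R\le\FF_p^*$ has order at least $(\log p)^2$, then every element of $\FF_p$ is a sum of at most $(\log p)^3$ elements of $R$.
\end{proposition}

\section{Graphs of large valency and small diameter}\label{thick}

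Put $C_0=\max\{3K_0,100\}$. Throughout this section $L$ is large. Call a graph \emph{$L$-thick} if it is connected, vertex-transitive and edge-transitive, has odd order at most $\exp(L)$, has diameter at most $L$, and has valency at least $L^{C_0}$.

We start with a well-known averaging argument (see \cite{BS}). Let $X$ have order $n$ and diameter at most $L$, and let $G\le\Aut X$ be transitive. For an edge $f$, let $d_f$ be the valency of its $G$-orbit. Join each pair of vertices by a uniformly random shortest path. The paths have total length at most $n^2L/2$, and the orbit of $f$ has $nd_f/2$ edges. So the expected number of paths through $f$ is at most $nL/d_f$. Hence, for every $W\subseteq V(X)$,
\begin{equation}\label{cut}
\sum_{f\text{ leaving }W}\frac1{d_f}\ \ge\ \frac{|W|(n-|W|)}{nL}.
\end{equation}

\begin{lemma}\label{robust}
If $\Gamma$ is $L$-thick and $U$ is a set of at most $L^{20}$ vertices, then $\Gamma-U$ is Hamilton-connected and has diameter at most $L^3$.
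\end{lemma}

\begin{proof}
Let $d$ be the valency of $\Gamma$, so that $|U|\le\sqrt d$, and put $\gamma=1/(6L)$. Let $W$ consist of at most two thirds of the vertices of $\Gamma-U$. By (\ref{cut}), at least $d|W|/(3L)-|U||W|\ge\gamma d|W|$ edges of $\Gamma-U$ leave $W$. Thus $\Gamma-U$ is a $\gamma$-expander. Its balls grow by a factor of at least $1+\gamma$ until they contain more than half of the vertices, so its diameter is $O(L^2)$.

Being regular of odd order, $\Gamma$ is not bipartite, and so it has an odd cycle of length at most $2L+1$. The images of this cycle under $\Aut\Gamma$ cover all edges equally often. Hence every cut of $\Gamma$ misses at least $|E(\Gamma)|/(3L)$ edges. At most $d^{3/2}$ edges meet $U$, while $|E(\Gamma)|\ge d^2/2$. Therefore $\Gamma-U$ is $\gamma$-far from bipartite, and Proposition~\ref{BJ} applies.
\end{proof}

The next proof uses the parity switcher of Christoph, Nenadov and Petrova \cite{CNP}, adapted to voltages.

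\begin{lemma}\label{switch}
Let the arcs of an $L$-thick graph $\Gamma$ carry voltages in $\ZZ_\ell$, where $\ell$ is odd and opposite arcs have opposite voltages. If some cycle has nonzero voltage, then so does some Hamilton cycle.
\end{lemma}

\begin{proof}
Some fundamental cycle $O$ of a breadth-first spanning tree has nonzero voltage, and its length is at most $2L+1$. Lemma~\ref{robust} lets us add paths of length at most $L^3$ one at a time, avoiding all vertices used before. In total we shall use $O(L^6)$ vertices.

Join two vertices by three internally disjoint paths of length at least $2$ that avoid $O$. Two of them form an even cycle $Z=z_0z_1\cdots z_{2j-1}$ with $j\ge2$. For $1\le i<j$ join $z_i$ to $z_{2j-i}$ by a path $R_i$, so that these paths are pairwise disjoint and internally disjoint from $Z$. Arrange that $R_1$ meets $O$ in exactly one edge and that the other paths avoid $O$.

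Each of the two perfect matchings of $Z$, together with all the $R_i$, forms a path from $z_0$ to $z_j$. These two paths have the same vertex set and traverse $R_1$ in opposite directions. Rerouting $R_1$ around the other side of $O$ changes the difference of their voltages by twice the voltage of $O$, up to sign. So we may assume that their voltages differ. By Lemma~\ref{robust}, one and the same path completes both of them to Hamilton cycles, and one of these cycles has nonzero voltage.
\end{proof}

Joining well-connected blocks along a closed walk is the approach of \cite{CHM}. In our setting two blocks may be linked by a single edge, so the walk has to be found differently.

\begin{lemma}\label{glue}
Let $X$ have order at most $\exp(L)$ and diameter at most $L$. Let $G\le\Aut X$ be transitive with at most three edge orbits. If the components of one edge orbit are $L$-thick, then $X$ is hamiltonian.
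\end{lemma}

\begin{proof}
Call these components blocks, and let $b>L^{100}$ be their order. By Lemma~\ref{robust} we may assume that there is more than one block.

Keep each edge $f$ independently with probability $L^7/(bd_f)$. The expected number of kept edges at a vertex is at most $1$, and at a block it is at most $3L^7$. Let $W$ be a union of $s\ge1$ blocks containing at most half of the vertices. By (\ref{cut}), the expected number of kept edges leaving $W$ is at least $sL^6/2$. There are at most $\exp(sL)$ such sets $W$ for each $s$. By Chernoff's inequality and the union bound, there is an outcome in which
\begin{itemize}\itemsep=0pt
\item each vertex meets at most $L$ kept edges,
\item each block meets at most $4L^7$ kept edges, and
\item at least $sL^6/4$ kept edges leave each such $W$.
\end{itemize}
Among the kept edges leaving $W$ there are then at least $sL^5/8$ pairwise disjoint ones.

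Now let each vertex that meets a kept edge choose one of them uniformly and independently. Let $M$ be the matching formed by the edges chosen by both of their ends. Pairwise disjoint kept edges belong to $M$ independently, each with probability at least $L^{-2}$. So the probability that fewer than four edges of $M$ leave $W$ is $\exp(-\Omega(sL^3))$. By the union bound we can choose $M$ so that this happens for no $W$.

The edges of $M$ between different blocks then form a $4$-edge-connected multigraph on the set of blocks. Such a multigraph has a spanning closed trail \cite{J}. The trail passes through a given block $j$ times, where $1\le j\le2L^7$. Since $M$ is a matching, this determines $j$ pairs of entry and exit vertices, all distinct. By Lemma~\ref{robust} we can join $j-1$ of the pairs by disjoint paths of length at most $L^3$ inside the block, and the last pair by a path through all its remaining vertices. Doing so in every block gives a Hamilton cycle.
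\end{proof}

\section{Vertex-transitive graphs of order $pqr$: the strategy}\label{strategy}

From now on $X$ is a connected vertex-transitive graph whose order $n$ is a product of three odd primes. Until Section~\ref{final}, no ordering of the primes is implied by their names. The following proposition lists the groups that have to be considered.

\begin{proposition}\label{types}
Suppose that $X$ is not hamiltonian, and let $G$ be a minimal transitive subgroup of $\Aut X$. Then one of the following holds, where in (C) and (D) $\ell$ is a prime and $k=n/\ell$ is a product of two distinct primes.
\begin{enumerate}[(A)]\itemsep=0pt
\item $G$ is solvable.
\item $G$ is simple.
\item $G$ has a central subgroup $K$ of order $\ell$, and $T=G/K$ is simple and acts faithfully on $X_K$.
\item $G=T\la g\ra$, where $T$ is a simple normal subgroup with $\ell$ orbits, $g$ is an $\ell$-element, and $\ell$ divides $|\Out T|$.
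\end{enumerate}
\end{proposition}

\begin{proof}
We use two remarks on a normal subgroup $N$ of a minimal transitive group. First, if $N$ has a prime number $s$ of orbits, then the group equals $N\la g\ra$ for an $s$-element $g$ permuting them cyclically. Second, if the orbit length is a power of a prime $s$, then a Sylow $s$-subgroup of $N$ has the same orbits as $N$. Its normalizer is transitive by the Frattini argument, so this Sylow subgroup is normal.

Assume that $G$ is neither solvable nor simple.

\medskip\noindent{\sc Case 1.} \emph{$G$ has an abelian minimal normal subgroup $K$.}
By the first remark its orbits have prime length $\ell$, and $|K|=\ell$ by Lemma~\ref{lift}(i). The kernel $G_0$ of $G$ on $X_K$ acts on each orbit as a subgroup of $\mathrm{AGL}(1,\ell)$, so it is solvable. Thus $G/G_0$ is a nonsolvable minimal transitive group of degree $k$. By the two remarks, $k$ is not a prime power and no normal subgroup of $G/G_0$ has orbits of prime length. So $G/G_0$ is simple. The centralizer of $K$ contains the transitive group $G'K$, and hence $K$ is central. It follows that $G_0$ is an $\ell$-group, and $G_0=K$ by Lemma~\ref{lift}(i). This is (C).

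\medskip\noindent{\sc Case 2.} \emph{$G$ has no abelian minimal normal subgroup.}
Let $N=T_1\times\dots\times T_j$ be a minimal normal subgroup, with isomorphic simple factors. It is intransitive, and by the second remark it has a prime number $\ell$ of orbits, each of length $k=pq$ with $p\ne q$. Let $B$ be one of them.

If some $T_i$ had orbits of length $p$ on $B$, then some factor would permute these $q$ orbits transitively. This is impossible, since a simple group has at most one prime degree. So each factor is trivial or transitive on $B$. Two commuting transitive groups are regular, and no simple group has order $pq$. Hence exactly one factor acts nontrivially on $B$. Since $G$ permutes the factors transitively, $j\in\{1,\ell\}$.

If $j=\ell$ then adjacent $N$-orbits are completely joined, contrary to Lemma~\ref{ring}(i). So $N=T$ is simple and $G=T\la g\ra$. The normal subgroup $C_G(T)$ embeds in the cyclic group $G/T$, so it is trivial. This gives (D).
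\end{proof}

\section{Actions of solvable groups}\label{secsolv}

This section proves Theorem~\ref{solv}. We first reduce it to groups of a very simple form.

\begin{lemma}\label{reduce}
Suppose that $X$ is not hamiltonian and admits a solvable transitive group. Then it admits a transitive group $A\rtimes\la g\ra$ with the following properties. The group $A$ is semiregular with a prime number $q$ of orbits, it is isomorphic to $\ZZ_{pr}$ or $\ZZ_p^2$, where $p,q,r$ are distinct primes, and $g$ is a $q$-element centralizing no nontrivial element of $A$.
\end{lemma}

\begin{proof}
Let $G$ be solvable and transitive. By Proposition~\ref{known}(i), $n$ is not a cube. It suffices to find a transitive group $A\la g\ra$ in which $A\cong\ZZ_{pr}$ or $\ZZ_p^2$ is normal and semiregular with $q$ orbits, and $g$ is a $q$-element. Indeed, if $g$ centralizes a nontrivial element of $A$, as it does when $q$ divides $|A|$, then the commutator subgroup $[A,g]$ is trivial or has prime order. This is excluded by Proposition~\ref{known}(ii).

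Suppose first that, for every prime $p$, no normal $p$-subgroup of $G$ has orbits of length $p^2$. By Lemma~\ref{lift}(i), the Fitting subgroup $F$ is cyclic of square-free order, and it is semiregular. As $C_G(F)\le F$ and $\Aut F$ is abelian, we have $G'\le F$. By Proposition~\ref{known}(ii), $|F|$ is neither a prime nor $n$. So we may take $A=F$.

Otherwise $n=p^2q$, and we may assume that $G=P\la g\ra$. Here $P$ is a normal $p$-subgroup with orbits $B_i$, $i\in\ZZ_q$, and $g$ is a $q$-element with $gB_i=B_{i+1}$. Replacing $g$ by a power, we may assume that $B_i$ is adjacent to $B_{i+1}$. The Frattini subgroup $\Phi$ of $P$ is intransitive on $B_i$, so $|\Phi|\le p$ by Lemma~\ref{lift}(i).

Suppose that $|\Phi|=p$. Let $N_i$ be the kernel of $P$ on the $\Phi$-orbits in $B_i$. As $q$ is prime, the $N_i$ are all equal or pairwise distinct. If they are equal, then $N_0=\Phi$ by Lemma~\ref{lift}(i). So $P$ is cyclic, contrary to Proposition~\ref{known}(ii). If they are distinct, then adjacent $P$-orbits in $X_\Phi$ are completely joined. So $X_\Phi$ is a lexicographic product of circulants, and hence a circulant, contrary to Lemma~\ref{lift}(iv).

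Thus $P$ is elementary abelian. Let $P_i$ be its kernel on $B_i$. If the $P_i$ are equal, we take $A=P$. Suppose that they are distinct, and put $L_i=P_iP_{i+1}$. By Lemma~\ref{ring}(i) we have $L_i\ne P$, so $L_i$ has index $p$. If $L_{i-1}=L_i$, then $L_i$ is a normal subgroup of $G$ of order at least $p^2$ with orbits of length $p$, contrary to Lemma~\ref{lift}(i). Hence $L_{i-1}L_i=P$.

For each $i$ take the $P$-orbit of one edge from $B_i$ to $B_{i+1}$. It consists of $p$ copies of $K_{p,p}$, whose sides are the $L_i$-orbits in $B_i\cup B_{i+1}$. Form a digraph whose nodes are these copies. Each $v\in B_i$ is an arc, going from the copy between $B_{i-1}$ and $B_i$ that contains $v$ to the copy between $B_i$ and $B_{i+1}$ that contains $v$. All in- and out-valencies equal $p$. The digraph is connected, since in $B_i$ every $L_{i-1}$-orbit meets every $L_i$-orbit. An Euler tour lists the vertices of $X$ along a Hamilton cycle, a contradiction.
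\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
Let $G=A\rtimes\la g\ra$ be as in Lemma~\ref{reduce}; we construct a Hamilton cycle. Write $A$ additively. Let $\alpha$ be its automorphism induced by $g$, and put $\beta=\alpha^q$. Then $\alpha-1$ is invertible. So is $\alpha+1$, as $\alpha$ and $A$ have odd order.

Since $q\nmid|A|$, the element $g^q$ fixes a vertex $v$. If $\beta=1$ then $g^q$ is central and hence trivial. In that case $X$ is a Cayley graph and Proposition~\ref{known}(iii) applies. So let $\beta\ne1$.

Denote the image of $g^iv$ under $a\in A$ by $(a,i)$. We call $A\times\{i\}$ the $i$-th \emph{level}. There are $\beta$-invariant sets $T_s\subseteq A$, $s\in\ZZ_q$, such that the edges of $X$ are
\[
(a,i)\sim(a+\alpha^it,\,i+s),\qquad t\in T_s,\quad 0\le i<q.
\]
The fixed points of $\beta$ form a proper $\alpha$-invariant subgroup. As $X$ is connected, there are $s$ and $t\in T_s$ with $\beta t\ne t$. Let $R$ be the $\la\beta\ra$-orbit of $t$, so that $|R|\ge3$.

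\medskip\noindent{\sc Case 1.} $s=0$.
Put $E=\la R\ra$. By Proposition~\ref{CQ}, each coset of $\alpha^iE$ in the $i$-th level induces a Hamilton-connected graph. If $E=A$ we use Lemma~\ref{ring}(ii). If $E$ has prime order and $\alpha E=E$ we use Lemma~\ref{lift}(iii).

Otherwise $A=\ZZ_p^2$, $E=\la t\ra$, and the $q$ lines $\alpha^iE$ are distinct. Since $\beta$ acts nontrivially on $E$, we have $q\mid p-1$. So $p\ge7$, and some $w\in A$ lies on none of these lines. Replacing $g$ by a power, we may pick $t'\in T_1$. There are $c_0,\dots,c_{q-1}\in\FF_p^*$ with
\[
\sum_{i=0}^{q-1}\alpha^i(c_it+t')=w.
\]
Indeed, put $c_i=1$ for $i\ge3$. The equation then makes $c_0$ and $c_1$ nonconstant affine functions of $c_2$, so at most three values of $c_2$ are excluded.

Whenever we enter the $i$-th level at $a$, we traverse the coset $a+\alpha^iE$ by a Hamilton path ending at $a+c_i\alpha^it$, and leave along the edge of voltage $\alpha^it'$. Each round through the levels translates the entry points by $w$. As $w\notin\alpha^iE$, after $p$ rounds every coset has been traversed once and the walk closes up.

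\medskip\noindent{\sc Case 2.} $s\ne0$.
Replacing $g$ by $g^s$, we may assume that $s=1$. Let $D$ be the subgroup generated by the differences of elements of $R$. There are three possibilities.

\smallskip
(a) \emph{$A$ is cyclic and $D=A$.} Then $u=\beta t-t$ generates $A$. The cycle $0,1,\dots,q-1$ of $X_A$ can be given each of the voltages $w$, $w+u$ and $w+\alpha u$, for some $w$. Each difference of two of these generates $A$. So each of the two maximal subgroups of $A$ contains at most one of the three voltages, and one of them generates $A$.

\smallskip
(b) \emph{$A=\ZZ_p^2$ and $D+\alpha D=A$.} Choose $t_0,t_1,t_2,t_3\in R$ so that $u=t_1-t_0$ and $\alpha(t_3-t_2)$ are independent. Join consecutive levels by perfect matchings of constant voltage. Use $t_0$ out of level $0$, and use $\alpha t_2$ or $\alpha t_3$ out of level $1$, in such a way that the total voltage $w$ is not in $\la u\ra$. Now use $t_1$ in place of $t_0$ at the vertices $(a,0)$ with $a\in\la u\ra$. This is still a $2$-factor. Its return map to level $0$ permutes the cosets of $\la u\ra$ cyclically, and the $p$-th power of this map is translation by $u$. So the $2$-factor is a Hamilton cycle.

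\smallskip
(c) \emph{$D$ has prime order and $\alpha D=D$.} We pass to $Y=X_D$ and keep the notation for $A/D$, which has prime order. The edge $(0,0)\sim(t,1)$ of $Y$ is multiple, and $\beta t=t$ in $A/D$. If $\beta\ne1$ on $A/D$ then $t=0$. If $\beta=1$ on $A/D$, we achieve $t=0$ by moving the base vertex to $((\alpha-1)^{-1}t,0)$. So all the edges $(a,i)\sim(a,i+1)$ of $Y$ are multiple; call them \emph{vertical}. By Lemma~\ref{lift}(ii) it suffices to find a Hamilton cycle of $Y$ with a vertical edge.

As $Y$ is connected, it has an edge $(0,0)\sim(t',s')$ with $t'\ne0$. If $s'=\pm1$, then this edge and vertical edges give a Hamilton cycle on $\ZZ_q$ of voltage $\pm t'$. If $2\le s'\le q-2$, then
\[
0,\ s',\ s'-1,\ \dots,\ 1,\ s'+1,\ s'+2,\ \dots,\ q-1,\ 0
\]
is a Hamilton cycle on $\ZZ_q$ of voltage $(1+\alpha)t'\ne0$, all but two of whose edges are vertical. In both cases the cycle lifts to $Y$.

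Finally let $s'=0$. If $\beta\ne1$ on $A/D$, then the levels of $Y$ are Hamilton-connected, and we link them by vertical edges as in Lemma~\ref{ring}(ii). If $\beta=1$ on $A/D$, then $\sum_{i<q}\alpha^it'=0$. We traverse the $i$-th level from its entry point $a$ to $a+\alpha^it'$, and again link the levels by vertical edges.
\end{proof}

\section{Actions of simple groups}\label{simple}

We first bound the diameter and the valency. The use of Proposition~\ref{growth} to bound vertex stabilizers goes back to \cite{PPSS}.

\begin{lemma}\label{diam}
There is an absolute constant $c\ge1$ such that the following holds. Let $T$ be a simple transitive group of large odd degree $m$ with at most three prime factors, and let $H=T_v$. Then every connected $T$-invariant graph has diameter at most $(\log m)^c$, and its valency $d$ satisfies $d^c\ge\min\{m,|H|\}$.
\end{lemma}

\begin{proof}
If the permutation rank is bounded, then so is the diameter, and both claims follow. This covers $T=A_N$. Indeed, then $m\le N^3<\binom N4$, so $H$ contains the pointwise stabilizer of three points \cite[Theorem~5.2A]{DM}.

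Next let $T$ have bounded Lie rank, so that $\log|T|=O(\log m)$. The elements mapping $v$ to itself or to a neighbour form a generating set $A$, with $|A|=(d+1)|H|$ and $|A^3|\le(d+1)^3|H|$. By Proposition~\ref{growth}, either $m\le(d+1)^3$ or $|H|^\varepsilon\le(d+1)^2$. Iterating that proposition gives the bound on the diameter.

It remains to consider a classical group $T$ of large dimension $N$ over $\FF_Q$. (In the unitary case the natural module is over $\FF_{Q^2}$.) Let $P$ be a maximal subgroup containing $H$. For the nonparabolic subgroups in Proposition~\ref{odd}, the index is divisible by the fourth power of the characteristic. So $P$ is the parabolic stabilizer of a $j$-space, and $Q$ is even unless $T$ is linear. By duality we may assume that $j\le N/2$. Zsigmondy's theorem, applied to the order formulae, gives the following lower bounds for the number of prime factors of $|T:P|$.
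\[
\begin{array}{l|ccc}
 & j=1 & j=2 & j\ge3\\ \hline
T\text{ linear} & 1&3&4\\
T\text{ not linear} & 2&4&4
\end{array}
\]
For instance, in the linear case one takes primitive prime divisors of $Q^i-1$ for $N-j<i\le N$. If $j\in\{2,3\}$, one takes a further one for half of an even such $i$.

If $j\ge2$, it follows that $T$ is linear, $j=2$ and $H=P$, so the permutation rank is $3$. Let $j=1$. Let $U$ be the unipotent radical of $P$, and let $S\trianglelefteq P$ be the product of $U$ and the derived group of a Levi factor. Then $|P:S|\le Q^2$.

Suppose that $S\not\le H$. Choose a maximal subgroup $S_1$ of $S$ containing $S\cap H$. Its index divides $|P:H|$. If $U\not\le S_1$ then this index is a power of the characteristic. In that case $Q$ is odd, $T$ is linear and the index is $Q^{N-1}$, which is impossible. So $S_1$ corresponds to a maximal subgroup of the simple classical quotient of $S$, which has dimension $N-1$ or $N-2$. The preceding discussion applies to this quotient too. Counting prime factors, we see that $T$ is linear and that $S_1$ is the stabilizer in $S$ of a line or a hyperplane through the point fixed by $P$. The number
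\[
|T:P|\,|S:S_1|=\frac{Q^N-1}{Q-1}\cdot\frac{Q^{N-1}-1}{Q-1}
\]
has at least three prime factors, as $N$ or $N-1$ is even. So it equals $m$, and $S_1=S\cap H$. Since $H$ normalizes $S_1$, it is the stabilizer of this flag, and the permutation rank is $7$.

Suppose finally that $S\le H$. Then $T$ has blocks of size at most $Q^2$, indexed by the set $\Omega$ of (singular) points. On $\Omega$ the group $T$ has rank at most $3$, and its nontrivial subdegrees are at least $|\Omega|/Q^3$. Some neighbour of $v$ lies in another block. Its $H$-orbit shows that $d\ge|\Omega|/Q^5\ge m/Q^7\ge\sqrt m$. Nontrivial complex representations of $T$ have degree at least $Q^{N/4}$ \cite{LaS}, so each eigenvalue $\lambda\ne d$ of the graph has at least this multiplicity. The squares of the eigenvalues sum to $md$. Hence $(\lambda/d)^2\le Q^{7-N/4}\le1/4$, and the diameter is $O(\log m)$.
\end{proof}

\begin{lemma}\label{small}
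Fix $C_1$, and let $T$, $H$, $m$ be as in Lemma~\ref{diam}, with $m$ sufficiently large in terms of $C_1$. If $|H|\le(\log m)^{C_1}$, then $m$ is a product of three distinct primes and $T\cong\PSL(2,r)$, where $r$ is the largest of them.
\end{lemma}

\begin{proof}
Let $r$ be the largest prime divisor of $|T|$. Then $m\le r^3$ and $|T|\le r^3(3\log r)^{C_1}$. By the order formulae, large simple groups other than $\PSL(2,Q)$ satisfy $|T|\ge r^{7/2}$. So $T\cong\PSL(2,Q)$.

Each of $Q-1$, $Q$ and $Q+1$ divides $2m|H|$ and exceeds $2|H|$, so each has a prime factor in common with $m$. As $m$ is odd, these three primes are distinct, and $m$ is their product. If $Q=s^a$ with $s$ prime, then $s^{a-1}$ divides $|H|$. Since $|H|<\sqrt Q$, we get $a=1$.
\end{proof}

To control the components of a disconnected edge orbit we need the following.

\begin{lemma}\label{block}
Let $T$ be a large simple group with a subgroup $M$ of odd prime index $p$. Then $M$ has a normal subgroup $S$ such that
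\begin{enumerate}[(i)]\itemsep=0pt
\item $M/S$ is cyclic of order less than $p$, and $S$ is transitive on the $p-1$ nontrivial cosets of $M$;
\item in a transitive action of $M$ of odd degree $k$ with at most two prime factors, either $S$ acts trivially, or $k$ is composite and $S$ induces a $2$-transitive group or a transitive simple group.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{prime}. For $T=A_p$ take $S=M$. For $T=\PSL(e,Q)$ take $S=\FF_Q^{e-1}\rtimes\SL(e-1,Q)$. Then (i) is clear. If $e=2$ then $S$ is a $2$-group, so it acts trivially in (ii).

Otherwise a primitive action of $S$ induces $A_{p-1}$, or $\PSL(e-1,Q)$, or a $2$-transitive affine group of degree $Q^{e-1}$. None of these has prime degree. For $\PSL(e-1,Q)$ this would make both $e$ and $e-1$ prime, so that $e=3$ and $Q+1$ is a Fermat prime. But then $3$ divides $p=Q^2+Q+1$. Hence in (ii) a nontrivial action of $S$ is transitive and primitive, of composite degree.
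\end{proof}

For the rest of the paper put $L=(\log n)^{c+3}$ and $C_1=c(c+3)C_0+1$.

\begin{proposition}\label{typeB}
Let $n$ be large, and let $T\le\Aut X$ be simple and transitive with $|T_v|>(\log n)^{C_1}$. Then $X$ is hamiltonian.
\end{proposition}

\begin{proof}
We may assume that deleting any edge orbit of $T$ disconnects $X$. When the orbits are added one at a time, the order of a component is replaced each time by a proper multiple. So there are at most three orbits. By Lemma~\ref{diam}, $X$ has diameter at most $L$, and some orbit has valency at least $L^{C_0}$. Let $\Gamma$ be a component of this orbit, and let $M$ be its stabilizer in $T$. By Lemma~\ref{glue} it suffices to show that $\Gamma$ has diameter at most $L$.

If $\Gamma$ has order $n$, this is Lemma~\ref{diam}. If $\Gamma$ has prime order $p$, then by Burnside's theorem $M$ acts on it $2$-transitively or as a subgroup of $\mathrm{AGL}(1,p)$. So $\Gamma$ is a circulant whose connection set is a coset of a subgroup of $\FF_p^*$, and Proposition~\ref{waring} applies.

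Otherwise $M$ has prime index in $T$. The subgroup $S$ of Lemma~\ref{block} acts nontrivially on $\Gamma$, since otherwise $M$ would act regularly and $\Gamma$ would have valency $2$. By Lemma~\ref{block}(ii), either $\Gamma$ is complete or Lemma~\ref{diam} applies to it.
\end{proof}

\section{Actions of extensions of simple groups}\label{mixed}

In types (C) and (D) a simple group $T$ acts with odd degree $k$, a product of two distinct primes. Suppose that $T$ is large and imprimitive, and let $\Omega$ be a nontrivial block system. Then Lemma~\ref{block} shows that $T_v$ contains $S$. Hence:
\begin{itemize}
\item[$(*)$] the stabilizer of a block acts regularly on it, $|\Omega|>\sqrt k$, and $T_v$ is transitive on the blocks not containing $v$. Moreover $T=\PSL(e,Q)$ with $\gcd(e,Q-1)=1$, so its Schur multiplier is trivial.
\end{itemize}
Also, the conjugates of $S$ belonging to two different blocks generate $T$. Indeed, they generate a group which is transitive on $\Omega$, and which therefore contains all conjugates of $S$.

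\begin{proposition}\label{typeC}
If $n$ is large and a minimal transitive subgroup $G$ of $\Aut X$ has type (C), then $X$ is hamiltonian.
\end{proposition}

\begin{proof}
Suppose first that $K\le G'$. Then $\ell$ divides the order of the Schur multiplier of $T$, and in particular $T$ is large. By Proposition~\ref{pq} and $(*)$, $T$ is $2$-transitive on $X_K$. So $X_K$ is complete and Lemma~\ref{lift}(iv) applies.

Otherwise $G=T\times K$, and $T$ is intransitive by minimality. We may thus write $V(X)=V(X_K)\times\ZZ_\ell$, with $T$ and $K$ acting on the two coordinates. The voltages are then $T$-invariant. Let $Y$ be a minimal connected $T$-invariant spanning subgraph of $X_K$. It consists of one or two edge orbits. It has a Hamilton cycle $Z$ by Proposition~\ref{known}(i), and $Z$ meets each of these orbits. By Lemma~\ref{lift}(ii) we may assume that no edge of $Y$ is multiple. An edge of $Y$ that is reversed by an element of $T$ then has voltage $0$.

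Suppose that $Y$ has two edge orbits. Their components form two block systems. These have the same prime number $p$ of blocks, as $T$ has only one prime degree. A block $B$ of one system meets $k/p$ blocks of the other, each in one vertex, and these blocks form an orbit of $T_B$. Since $k/p\notin\{1,p-1\}$, the two actions of degree $p$ are inequivalent. By Proposition~\ref{prime} they are the actions of a linear group on points and hyperplanes, or the two actions of $\PSL(2,11)$. In both cases a stabilizer in one action is $2$-transitive on each of its orbits in the other. So $T_B$ is $2$-transitive on $B$, and all edges of $Y$ have voltage $0$. By $(*)$ this situation does not arise for large $T$.

If $\ell<k$ then $k>\sqrt n$, so $T$ is large and $Y$ is a single orbit. Since $k$ has only two prime factors, Lemmas~\ref{diam} and~\ref{small} then show that $Y$ is $L$-thick. Two cases remain.

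\medskip\noindent{\sc Case 1.} \emph{All edges of $Y$ have voltage $0$.}
Each $T$-orbit in $X$ is spanned by a copy of $Y$. The $\ell$ orbits can be arranged in a cycle, with perfect matchings between consecutive ones. If $\ell<k$, use Lemmas~\ref{robust} and~\ref{ring}(ii).

Let $\ell>k$. Having entered a copy at a vertex $y$, we can traverse it along $Z$ and leave at either neighbour of $y$ on $Z$. Since $Z$ is an odd cycle, every nonempty proper set of vertices has a strictly larger neighbourhood in $Z$. So, starting from one vertex, the set of possible entry points grows from copy to copy until it contains all $k$ vertices. After $\ell$ copies we can therefore return to the starting vertex.

\medskip\noindent{\sc Case 2.} \emph{$Y$ is a single orbit, and its arcs have voltages $\pm t\ne0$.}
The voltage of $Z$ is $jt$, where $j$ is odd and $|j|\le k$. If $\ell>k$ this is nonzero, and we are done.

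Let $\ell<k$. If all cycles of $Y$ had voltage $0$, the voltages would be the differences of a function $\phi\colon V(Y)\to\ZZ_\ell$. For $x\in T$ the function $\phi\circ x-\phi$ would be constant, and this would define a homomorphism $T\to\ZZ_\ell$. Such a homomorphism is trivial, so $\phi$ would be constant, contrary to $t\ne0$. Hence Lemmas~\ref{switch} and~\ref{lift}(ii) apply.
\end{proof}

\begin{proposition}\label{typeD}
If $n$ is large and a minimal transitive subgroup $G$ of $\Aut X$ has type (D), then $X$ is hamiltonian.
\end{proposition}

\begin{proof}
As $\ell$ is odd and divides $|\Out T|$, the group $T$ is large and of Lie type. Moreover $\ell$ is at most $3$, or at most the dimension, or at most the degree of the field over its prime field. So $\ell=O(\log k)$.

By Proposition~\ref{pq}, the action of $T$ on an orbit $B$ is $2$-transitive or imprimitive. Let $\Omega$ be $B$ in the first case, and a nontrivial block system in $B$ in the second. The actions of $T$ on the sets $g^i\Omega$ are $2$-transitive. They are equivalent, since $g$ has odd order and there are at most two equivalence classes. This gives a $T$-equivariant map $\pi$ from $V(X)$ onto $\Omega$.

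Choose an edge $vw$ with $\pi(v)\ne\pi(w)$, and let $\Gamma$ be the component containing it in its $G$-orbit. By $2$-transitivity or by $(*)$, $T_v$ is transitive on $\Omega\setminus\{\pi(v)\}$. So $\Gamma$ has valency at least $\sqrt k-1\ge L^{C_0}$. Furthermore $\Gamma$ is invariant under $\la T_v,T_w\ra=T$. Hence its vertex set is one $T$-orbit or all of $V(X)$.

Every vertex of $\Gamma$ is at distance less than $\ell$ from the $T$-orbit of $v$. So joining the vertices of this orbit at distance at most $2\ell$ in $\Gamma$ gives a connected $T$-invariant graph. By Lemma~\ref{diam}, $\Gamma$ has diameter at most $2\ell((\log n)^c+1)\le L$. Thus $\Gamma$ is $L$-thick, and it is Hamilton-connected by Lemma~\ref{robust}. If $\Gamma$ spans $X$ we are done. Otherwise Lemma~\ref{ring}(ii) applies to $X_T$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
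Choose $C\ge C_1$ so that every $n>C$ is large enough for the results above. Let $X$ be a connected vertex-transitive graph of order $n=pqr>C$, where $p\le q\le r$ are odd primes, and suppose that $X$ has no Hamilton cycle. Let $G$ be any minimal transitive subgroup of $\Aut X$. It has one of the four types of Proposition~\ref{types}.

Type (A) is excluded by Theorem~\ref{solv}, type (C) by Proposition~\ref{typeC}, and type (D) by Proposition~\ref{typeD}. So $G$ is simple, and $|G_v|\le(\log n)^{C_1}$ by Proposition~\ref{typeB}. By Lemma~\ref{small}, we have $p<q<r$ and $G\cong\PSL(2,r)$.
\end{proof}

\end{document}
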